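\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\ra}{\rightarrow}
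\newcommand{\sca}[1]{\langle #1 \rangle}

\begin{document}

\title[Rogers processes]{Rogers processes and fluctuation theory without independent increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the work of Rogers and Kwa\'snicki on L\'evy processes with completely monotone jumps, a fluctuation theory is developed for time integrals of arbitrary stationary reversible Markov processes and for their limits, called here \emph{Rogers processes}. In any dimension and for any closed set, the quadratic form of the diffusively rescaled resolvent of the killed process is shown to be a complete Bernstein function. The supremum at an exponential time is a signed mixture of exponential distributions, and it obeys a sharp reflection inequality. For centred processes, Kac's formula for the expected supremum and the corresponding formula for the persistence probability hold at all times up to absolute constants, with no mixing or scaling assumption. Consequences include the local $t^{-3/2}$ law for the first return time under the Kipnis--Varadhan condition alone, and analyticity of the density of the supremum of fractional Brownian motion with Hurst index $H \ge \tfrac12$.
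\end{abstract}
\maketitle

\section{Introduction and statement of the results}
\label{sec:intro}

This article is concerned with the supremum of the integral
\begin{equation}
\label{eq:int}
 X_t = \int_0^t v(Y_s) \, ds
\end{equation}
of a stationary reversible Markov process $Y$, and with the time for which such an integral keeps its sign.

For L\'evy processes, questions of this kind are answered by the Wiener--Hopf factorisation. The answers are particularly complete when the jumps are completely monotone. The L\'evy--Khintchine exponent $f$ is then a \emph{Rogers function}: it is holomorphic in $\C_\ra = \{\xi \in \C : \re \xi > 0\}$, and $\re(f(\xi)/\xi) \ge 0$ there. Rogers~\cite{r83} proved that in this case the Wiener--Hopf factors are complete Bernstein functions of the space variable, so that the supremum at an exponential time is a mixture of exponential distributions. Kwa\'snicki obtained the same property in the time variable, first under a balance condition~\cite{k13} and then in general~\cite{k19}. Eigenfunction expansions in the half-line followed in~\cite{kk18,k22}.

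These results rest on taking the logarithm of a scalar exponent. The exponent of~\eqref{eq:int} is the operator $A - i \xi v$, where $-A$ is the generator of $Y$. It satisfies the Rogers condition in the sense of quadratic forms, but its values do not commute. A Wiener--Hopf factorisation exists for Markov chains~\cite{brw80,r94}, yet there is no general analogue of the formulae of Spitzer and Fristedt, which express the law of the supremum through one-dimensional marginals. It is shown below that much of fluctuation theory survives without such formulae, and that the marginals control the supremum with constants which do not depend on the process.

By a \emph{reversible Markov process} we mean a stationary c\`adl\`ag Markov process $Y$ in a Polish space, with marginal law $\pi$, whose transition operators $P_t = e^{-tA}$ are self-adjoint on $L^2(\pi)$. If $v$ is $\pi$-integrable, with values in $\R^d$, then~\eqref{eq:int} is called a \emph{reversible integral}. It is \emph{elementary} if the state space of $Y$ is finite. For processes with finite means, $X^n \to X$ signifies that the finite-dimensional distributions converge and that $\ex |X^n_t| \to \ex |X_t|$ for every $t$. A c\`adl\`ag process with finite means which is a limit of elementary integrals will be called a \emph{Rogers process}.

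Every reversible integral is a Rogers process. So are all integrable L\'evy processes with completely monotone jumps, fractional Brownian motion with $H \ge \tfrac12$, and Brownian motion in Brownian scenery (Proposition~\ref{prop:examples}). Below, $\ee_\tau$ is an independent exponential time with mean $1/\tau$. For a real-valued process, $X^\ua_t$ and $X^\da_t$ are the supremum and the infimum over $[0,t]$, and $X_t^\pm = \max(\pm X_t, 0)$.

\begin{theorem}
\label{th:cbf}
Let $X$ be a Rogers process in $\R^d$ and let $F \subseteq \R^d$ be closed. For $\tau, \xi > 0$ and $\ph \in L^2(\R^d)$ define
\[
 K(\tau;\xi) \ph(x) = \ex \bigl( \ph(x + \xi X_{\ee_\tau}) ; \; x + \xi X_s \in F \text{ for all } s \in [0, \ee_\tau] \bigr) .
\]
Then $G(a,b) = b^{-1} K(b/a; 1/a)$ extends to a holomorphic operator-valued function of $(a,b) \in \C_\ra^2$, and
\begin{equation}
\label{eq:acc}
 \re \sca{G(a,b) \ph, \ph} \ge 0 , \qquad \|G(a,b)\| \le \frac{1}{\re b} \, .
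\end{equation}
In particular, for real-valued $\ph$, $\sca{K(\tau; \sqrt{\tau}) \ph, \ph}$ is a complete Bernstein function of $\tau$, and $\sca{K(\tau; \sqrt{\xi}) \ph, \ph}$ is a Stieltjes function of $\xi$.
\end{theorem}

\begin{corollary}
\label{cor:wh}
For a real-valued Rogers process, the function
\[
 W(\tau; \xi, \eta) = \ex \exp\bigl(-\xi X^\ua_{\ee_\tau} - \eta (X^\ua_{\ee_\tau} - X_{\ee_\tau})\bigr)
\]
extends holomorphically to all $(\tau,\xi,\eta)$ such that $1, \tau, \xi, \eta$ lie in a common open half-plane with $0$ on its boundary. If $\xi, \eta > 0$, then
\begin{equation}
\label{eq:wh}
 |W(\tau;\xi,\eta)| \le \frac{\xi + \eta}{2 \sqrt{\xi \eta} \, \cos^2(\tfrac12 \Arg \tau)} \, , \qquad \tau \in \C \setminus (-\infty,0] ,
\end{equation}
and $\ex \exp(-\xi X^\ua_t - \eta(X^\ua_t - X_t))$ extends to a holomorphic function of $t \in \C_\ra$.
\end{corollary}

\begin{remark}
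For a L\'evy process, $\tau / W$ is the product of the two Wiener--Hopf factors. Thus Corollary~\ref{cor:wh} carries the holomorphic extensions of~\cite{k13,k19,r83} over to all Rogers processes. In the scalar case these articles also prove positivity statements which do not follow from our results; compare Remark~\ref{rem:sign}. On the other hand, when $F$ is an interval or a set in higher dimension, Theorem~\ref{th:cbf} appears to be new even for L\'evy processes.

For a reversible integral, $K(\eps^2;\eps)\ph$ is the $\pi$-average of the solution of the kinetic equation $u - \eps^{-1} v \cdot \nabla u + \eps^{-2} A u = \ph$ with absorption outside $F$. By Theorem~\ref{th:cbf}, its quadratic form is monotone in $\eps$. A related Stieltjes representation, for the effective diffusivity in the absence of a boundary, is due to Avellaneda and Majda~\cite{am91}.
\end{remark}

The second theorem describes the law of the supremum and compares it with the law of the endpoint.

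\begin{theorem}
\label{th:sup}
Let $X$ be a Rogers process and $\tau > 0$.
\begin{enumerate}[label=\rm (\alph*)]
\item If $X$ is real-valued, then there is a finite signed measure $\mu$ on $(0,\infty)$ such that
\begin{equation}
\label{eq:mix}
 \pr(X^\ua_{\ee_\tau} > x) = \int_{(0,\infty)} \lambda e^{-\lambda x} \mu(d\lambda) , \qquad x > 0 .
\end{equation}
Its total variation $\|\mu\|$ satisfies
\begin{equation}
\label{eq:refl}
 \ex X^\ua_{\ee_\tau} \le \|\mu\| \le \ex X^+_{\ee_\tau} + \sqrt{\ex X^+_{\ee_\tau} \, \ex X^-_{\ee_\tau}} \, .
\end{equation}
Both inequalities are equalities for Brownian motion with any drift.
\item In any dimension, for any norm on $\R^d$ and all $x > 0$,
\begin{equation}
\label{eq:levy}
 \pr\Bigl( \sup_{s \le \ee_\tau} |X_s| > \tfrac32 x \Bigr) \le 3 \, \pr(|X_{\ee_\tau}| > x) .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:fbm}
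If a real-valued Rogers process is self-similar with index $H < 1$, then the law of $X^\ua_1$ has a density on $(0,\infty)$, and this density extends holomorphically to the sector $|\Arg x| < (1-H) \tfrac{\pi}{2}$. This applies to fractional Brownian motion with $H \in [\tfrac12, 1)$, and to Brownian motion in Brownian scenery.
\end{corollary}

\begin{remark}
Formula~\eqref{eq:mix} is the counterpart of the theorem of Rogers. The measure $\mu$ can have a negative part already for a chain with three states (Remark~\ref{rem:sign}). For a centred process, \eqref{eq:refl} reads $\ex X^\ua_{\ee_\tau} \le \ex |X_{\ee_\tau}|$, so the reflection principle for Brownian motion describes the extremal case.

The closest earlier maximal inequalities are those of Longla, Peligrad and Peligrad~\cite{lpp12} for reversible chains in discrete time. They bound the maximum in $L^p$ for $p > 1$, with a constant that diverges as $p \searrow 1$, and they give a weak-type estimate in terms of first moments. For fractional Brownian motion, Lanjri Za\"idi and Nualart~\cite{zn03} proved by Malliavin calculus that the density of the supremum is infinitely differentiable.
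\end{remark}

For an integrable L\'evy process one has Kac's formula $\tfrac{d}{dt} \ex X^\ua_t = t^{-1} \ex X_t^+$; see~\cite{k54} for random walks. For a reversible integral, the left-hand side is a persistence probability. The third theorem states that this identity remains true up to absolute constants.

\begin{theorem}
\label{th:kac}
Let $X$ be a centred, real-valued, non-zero Rogers process, and let $m(t) = \ex X^\ua_t$. Then $m(t)/\sqrt{t}$ and $\ex |X_t| / \sqrt{t}$ are Bernstein functions. In particular, $p = m'$ is real-analytic on $(0,\infty)$. Furthermore:
\begin{enumerate}[label=\rm (\alph*)]
\item For all $t > 0$,
\begin{equation}
\label{eq:kac}
 \ex X_t^+ \le m(t) \le 3 \, \ex X_t^+ , \qquad \frac12 \, \frac{\ex X_t^+}{t} \le p(t) \le 3 \, \frac{\ex X_t^+}{t} \, .
\end{equation}
\item For each $n \ge 0$ there is an absolute constant $c_n$ such that $|p^{(n)}(t)| \le c_n t^{-n} p(t)$. If $m$ is regularly varying at infinity with index $H$, then
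\begin{equation}
\label{eq:local}
 \lim_{t \nearrow \infty} \frac{t^{n+1} p^{(n)}(t)}{m(t)} = H (H-1) \cdots (H-n) .
\end{equation}
\item If $X$ is the reversible integral~\eqref{eq:int} and $T = \inf\{t > 0 : X_t < 0\}$, then
\begin{equation}
\label{eq:flux}
 p(t) = \ex(v(Y_0)^+ ; \, T > t) .
\end{equation}
\end{enumerate}
\end{theorem}

The weight $v(Y_0)^+$ describes the stationary process at an upcrossing of a level. Hence $-p'(t)/\pi(v^+)$ is the density of the time needed to return below that level. When $v$ takes two values, the weight is merely a constant factor.

\begin{corollary}
\label{cor:occ}
Let $Y$ be any reversible Markov process and $B$ a Borel set with $\varrho = \pi(B) \in (0,1)$. If $O_t$ is the time spent in $B$ up to time $t$, then for all $t > 0$,
\[
 \frac14 \, \frac{\ex |O_t - \varrho t|}{(1-\varrho) t} \le \pr\bigl(O_s \ge \varrho s \text{ for all } s \le t\bigr) \le \frac32 \, \frac{\ex |O_t - \varrho t|}{(1-\varrho) t} \, .
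\]
\end{corollary}

The next result identifies the square-integrable $v$ for which the $t^{-1/2}$ law of Sparre Andersen~\cite{sa54} holds, and it gives this law in local form.

\begin{corollary}
\label{cor:kv}
Let $Y$ be ergodic, let $v \in L^2(\pi)$ be real-valued, centred and non-zero, and put $\sigma^2 = \lim_{t \nearrow \infty} t^{-1} \ex X_t^2 \in (0,\infty]$. Then $\sqrt{2 \pi t} \, p(t) \to \sigma$ as $t \nearrow \infty$. If $\sigma < \infty$, then
\[
 -p'(t) \sim \frac{\sigma}{\sqrt{8 \pi t^3}} \quad \text{as $t \nearrow \infty$,} \qquad \ex X^\ua_t \le \sigma \sqrt{2t/\pi} \quad \text{for all $t > 0$.}
\]
\end{corollary}

\begin{remark}
The link between persistence and the expected supremum is known. It goes back to Molchan~\cite{m99}, and discrete-time forms of~\eqref{eq:flux} are central in the articles of Aurzada, Guillotin-Plantard and P\`ene~\cite{agp18} and of Lyu and Sivakoff~\cite{ls19}. In these works reversibility is not needed, but the growth of $m$ is an input, usually supplied by an invariance principle, and the output concerns the tail of $T$. For finite $\sigma$, the asymptotics of $p$ itself in Corollary~\ref{cor:kv} is of this type. What is new here is the comparison with the marginals at all times, the Bernstein property, and the estimates of the density of $T$ and of its derivatives.

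For a fixed initial state and a barrier at a positive distance, tail asymptotics are known under a spectral gap assumption~\cite{gll18} and for one-dimensional $Y$~\cite{bbt23}, and local asymptotics are known for finite chains~\cite{gll20}. Such initial conditions are not treated below.
\end{remark}

The article is organised in the following way. Section~\ref{sec:ideas} explains the method for elementary integrals, and Section~\ref{sec:pre} gathers the analytic tools. Theorem~\ref{th:cbf} and Corollary~\ref{cor:wh} are proved in Section~\ref{sec:cbf}. Closure properties and examples of Rogers processes occupy Section~\ref{sec:basic}, and Theorem~\ref{th:sup} is proved in Section~\ref{sec:sup}. The results for deterministic times are derived in Section~\ref{sec:ft}.

Inner products in $L^2$ spaces are written $\sca{\cdot,\cdot}$, and $\pr_y$, $\ex_y$ refer to $Y$ started at $y$. The letter $\pi$ denotes the stationary law or the number, as the context indicates. Limits of elementary integrals inherit two symmetries which are used freely: the increments are stationary, and $(X_t - X_{t-s})_{s \in [0,t]}$ has the same finite-dimensional distributions as $(X_s)_{s \in [0,t]}$.

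\section{Elementary integrals}
\label{sec:ideas}

This section introduces the notation for finite chains and outlines the arguments given later.

\subsection{Matrix Rogers functions}

Let $Y$ be a reversible chain on a finite set $E$, on which $\pi$ is positive. The matrix $A$ is self-adjoint and non-negative on $L^2(\pi)$, and $A \ind = 0$. For real-valued $v$, let $V$ be the operator of multiplication by $v$. Then
\begin{equation}
\label{eq:symbol}
 \ex_y \bigl(e^{i \xi X_t} f(Y_t)\bigr) = e^{-t (A - i \xi V)} f(y) ,
\end{equation}
and $\re \sca{\xi^{-1} (A - i \xi V) f, f} = \re(\xi^{-1}) \sca{A f, f} \ge 0$ for $\xi \in \C_\ra$. This is the Rogers condition.

\subsection{Main ideas}

The generator of $(X,Y)$ is $V \partial_x - A$. Its first term is skew-adjoint and its second term is self-adjoint. Therefore, $aA + b - V \partial_x$ is accretive for all $a, b \in \C_\ra$, and killing only improves accretivity. This replaces the contour deformations of~\cite{k13} and leads to Theorem~\ref{th:cbf}.

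For Theorem~\ref{th:sup}(a), the level $x$ is treated as an evolution variable. For $x > 0$, both $\pr_y(X_{\ee_\tau} > x)$ and $\pr_y(X^\ua_{\ee_\tau} > x)$ solve $V u' = -(\tau + A) u$. The indefinite form $\sca{V u, u}$ decreases along solutions, and this permits a comparison of their initial values. The form itself is a classical tool in transport theory~\cite{b79} and for reversible fluid models~\cite{r94}.

The supremum is not continuous under convergence of finite-dimensional distributions. For this reason the process is first killed at a bounded rate, or observed at Poisson times. The rate is sent to infinity only after the passage to a general Rogers process.

\begin{example}
Let $v = \pm 1$, with changes of sign at rate $1$, and put $\lambda = \sqrt{\tau^2 + 2\tau}$. Solving the above equation gives $\pr(X_{\ee_\tau} > x) = \tfrac12 e^{-\lambda x}$ and $\pr(X^\ua_{\ee_\tau} > x) = \tfrac12 (2 + \tau - \lambda) e^{-\lambda x}$. Hence
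\[
 \sqrt{\tau} \, \ex X^\ua_{\ee_\tau} = \frac{1}{\sqrt{\tau+2} + \sqrt{\tau}} \le \frac{1}{\sqrt{\tau+2}} = \sqrt{\tau} \, \ex |X_{\ee_\tau}| .
\]
Both sides are Stieltjes functions, and they agree in the diffusion limit $\tau \searrow 0$.
\end{example}

\section{Preliminaries}
\label{sec:pre}

The standard facts recalled here can be found in~\cite{ssv12}. \emph{Stieltjes functions} and \emph{Bernstein functions} are the finite functions on $(0,\infty)$ of the form
\begin{equation}
\label{eq:classes}
 c + \int_{[0,\infty)} \frac{\nu(d\lambda)}{\tau + \lambda} \qquad \text{and} \qquad c + c' t + \int_{(0,\infty)} (1 - e^{-\lambda t}) \, \nu(d\lambda) ,
\end{equation}
respectively, with $c, c' \ge 0$ and $\nu \ge 0$. A function $f$ is a \emph{complete Bernstein function} if $f(\tau)/\tau$ is a Stieltjes function. All three classes are closed under finite pointwise limits. If a complete Bernstein function $f$ is bounded by $L$, then $L - f$ is a Stieltjes function, because $\tau/(\tau+\lambda) = 1 - \lambda/(\tau + \lambda)$.

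Vitali's theorem is used in the following form. A locally bounded sequence of holomorphic functions on $\C_\ra^k$ which converges on $(0,\infty)^k$ converges locally uniformly on $\C_\ra^k$.

\begin{lemma}[{see~\cite[Theorem~4.1]{k13}}]
\label{lem:pr}
If $g$ is holomorphic in $\C_\ra$, $\re g \ge 0$, and $g$ is real on $(0,\infty)$, then $\sqrt{\tau} \, g(\sqrt{\tau})$ is a complete Bernstein function. Equivalently, $g(\sqrt{\tau})/\sqrt{\tau}$ is a Stieltjes function.
\end{lemma}

The next two lemmas transfer information from exponential to deterministic times.

\begin{lemma}
\label{lem:inv}
If $h \ge 0$ is measurable and $\sqrt{\tau} \, \ex h(\ee_\tau)$ is a Stieltjes function, then $h(t)/\sqrt{t}$ is equal almost everywhere to a Bernstein function.
\end{lemma}

\begin{proof}
The Laplace transform of $h$ is $\tau^{-3/2}$ times the first expression in~\eqref{eq:classes}. Since $\tau^{-3/2}$ is the Laplace transform of $2\sqrt{t/\pi}$, for almost all $t$,
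\[
 h(t) = \frac{2}{\sqrt{\pi}} \Bigl( c \sqrt{t} + \int_{[0,\infty)} \int_0^t \sqrt{t-s} \, e^{-\lambda s} \, ds \, \nu(d\lambda) \Bigr) .
\]
Integration by parts and the substitution $s = tu$ give
\[
 \frac{h(t)}{\sqrt{t}} = \frac{1}{\sqrt{\pi}} \Bigl( 2c + \int_{[0,\infty)} \int_0^1 \frac{1 - e^{-\lambda t u}}{\lambda} \, \frac{du}{\sqrt{1-u}} \, \nu(d\lambda) \Bigr) ,
\]
where $(1 - e^{-\lambda t u})/\lambda$ stands for $tu$ if $\lambda = 0$. This is a Bernstein function.
\end{proof}

\begin{lemma}
\label{lem:der}
Let $m(t) = \sqrt{t} \, b(t)$ for a non-zero Bernstein function $b$. Then $m'(t) \ge m(t)/(2t)$, and $t^n |m^{(n)}(t)| / m(t)$ is bounded by a constant which depends only on $n$. If $m$ is regularly varying at infinity with index $H$, then $t^n m^{(n)}(t)/m(t)$ converges to $H(H-1)\cdots(H-n+1)$.
\end{lemma}

\begin{proof}
The first claim holds because $b$ is non-decreasing. For $z \in \C_\ra$ one has $|1 - e^{-z}| \le \min(2,|z|) \le 4(1 - e^{-|z|})$. Thus $b$ extends holomorphically to $\C_\ra$, with $|b(z)| \le 4 b(|z|)$. As $b$ is also concave,
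\[
 \Bigl| \frac{m(tz)}{m(t)} \Bigr| \le 4 |z|^{1/2} \max(1,|z|) , \qquad t > 0, \ z \in \C_\ra .
\]
Cauchy's estimates at $z = 1$ prove the second claim. In the regularly varying case $m(tz)/m(t) \to z^H$ for $z > 0$, and by Vitali's theorem all derivatives at $z = 1$ converge.
\end{proof}

\section{The complete Bernstein property}
\label{sec:cbf}

Theorem~\ref{th:cbf} is proved first. It is then applied to a half-line, to an interval and to the whole line.

\begin{proof}[Proof of Theorem~\ref{th:cbf}]
For a bounded continuous function $U \ge 0$ on $\R^d$ and $a, b > 0$, define
\begin{equation}
\label{eq:fk}
 G_U(a,b) \ph(x) = \int_0^\infty e^{-bt} \, \ex \Bigl( \ph(x + a^{-1} X_{at}) \exp\Bigl(-\int_0^t U(x + a^{-1} X_{as}) \, ds \Bigr) \Bigr) dt .
\end{equation}
Call a family of operators on $L^2(\R^d)$, indexed by $a, b > 0$, \emph{admissible} if it has a holomorphic extension to $\C_\ra^2$ which satisfies~\eqref{eq:acc}. Suppose that $G_n$ are admissible and that $\sca{G_n(a,b)\ph,\psi} \to \sca{G(a,b)\ph,\psi}$ for $a, b > 0$ and $\ph, \psi \in C_c(\R^d)$. By Vitali's theorem and the uniform norm bound, $G$ is then admissible.

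\emph{Step 1.} Let $X$ be elementary. On $\mathcal{H} = L^2(\R^d \times E; dx \, \pi(dy))$ the operator $D = v(y) \cdot \nabla_x$ is skew-adjoint, as it generates a unitary group of translations. For $a, b \in \C_\ra$ put
\[
 B(a,b) = a A + b + U - D .
\]
This is a bounded perturbation of $-D$, and $\re \sca{B(a,b) f, f} \ge (\re b) \|f\|^2$. The adjoint satisfies the same inequality. Hence $B(a,b)$ is invertible, its inverse is holomorphic in $(a,b)$ and has norm at most $1/\re b$, and $\re \sca{B(a,b)^{-1} f, f} \ge 0$.

If $a > 0$, then $D - aA$ is the generator of $(x + a^{-1} X_{at}, Y_{at})$. Regard $\ph, \psi \in L^2(\R^d)$ as elements of $\mathcal{H}$ which do not depend on $y$. By the Feynman--Kac formula, $\sca{B(a,b)^{-1} \ph, \psi} = \sca{G_U(a,b) \ph, \psi}$ for $a, b > 0$. Therefore, $G_U$ is admissible.

\emph{Step 2.} Let $X$ be a limit of elementary integrals, and let $\ph \in C_c(\R^d)$. The expectation in~\eqref{eq:fk} is equal to
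\[
 \sum_{j=0}^\infty \frac{(-1)^j}{j!} \int_{[0,t]^j} \ex \Bigl( \ph(x + a^{-1} X_{at}) \prod_{l=1}^j U(x + a^{-1} X_{a s_l}) \Bigr) ds_1 \ldots ds_j .
\]
By dominated convergence it is continuous under convergence of finite-dimensional distributions. It is also bounded by $\sup |\ph|$. Thus the matrix elements converge, and $G_U$ is admissible for $X$.

\emph{Step 3.} Take $U(x) = k \min(1, \dist(x,F))$ and let $k \nearrow \infty$. Since $F$ is closed and the paths are right-continuous, the exponential in~\eqref{eq:fk} converges to the indicator of the event that $x + a^{-1} X_{as} \in F$ for all $s < t$. For almost every $t$ the path is continuous at $at$, so $s = t$ may be included. After the substitution $t \mapsto t/a$, the limit of $G_U(a,b)$ is seen to be $b^{-1} K(b/a; 1/a)$. This family is therefore admissible.

Finally, $K(w^2; w) = w \, G(1/w, w)$ and $K(\tau; w) = (\tau/w) \, G(1/w, \tau/w)$. For real-valued $\ph$, Lemma~\ref{lem:pr} applies to $\sca{G(1/w,w)\ph,\ph}$ and to $\sca{G(1/w,\tau/w)\ph,\ph}$ as functions of $w$. This gives the last assertion.
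\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wh}]
Let $F = (-\infty,0]$ and $\ph_\alpha(x) = e^{\alpha x} \ind_F(x)$, so that $\|\ph_\alpha\|^2 = 1/(2 \re \alpha)$ for $\alpha \in \C_\ra$. The function
\[
 \Phi(a,b,\alpha,\beta) = b (\alpha + \beta) \int_F \ph_\alpha(x) \, G(a,b) \ph_\beta(x) \, dx
\]
is holomorphic in $\C_\ra^4$. For positive arguments, integration over $x \le -X^\ua_{\ee_{b/a}}/a$ shows that it is equal to $W(b/a; \alpha/a, \beta/a)$. In particular, $\Phi$ does not change when all arguments are multiplied by the same positive number, and by analytic continuation this holds throughout $\C_\ra^4$.

Given $(\tau,\xi,\eta)$ as in the statement, the numbers $a$ with $(a, a\tau, a\xi, a\eta) \in \C_\ra^4$ form a non-empty open convex cone. On this cone $\Phi(a, a\tau, a\xi, a\eta)$ is holomorphic in $a$ and constant along rays, hence constant. Its value defines the holomorphic extension of $W$.

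For $\xi, \eta > 0$, the choice $a = \exp(-\tfrac{i}{2} \Arg \tau)$ and the norm bound in~\eqref{eq:acc} give~\eqref{eq:wh}. Thus the Laplace transform $W/\tau$ is holomorphic in the slit plane, and it is $O(1/|\tau|)$ in every smaller sector. By the characterisation of Laplace transforms of functions holomorphic in a sector~\cite[Theorem~2.6.1]{abhn11}, its right-continuous original extends holomorphically to $\C_\ra$.
\end{proof}

\begin{corollary}
\label{cor:range}
Let $X$ be a real-valued Rogers process, and let $Z_t$ be either $|X_t|$ or $X^\ua_t - X^\da_t$. For each $L > 0$, $\ex \min(L, \sqrt{\tau} Z_{\ee_\tau})$ is a Stieltjes function of $\tau$. If $\ex Z_{\ee_\tau} < \infty$ for all $\tau$, then $\ex Z_t / \sqrt{t}$ is equal almost everywhere to a Bernstein function.
\end{corollary}

\begin{proof}
Take $\ph = \ind_{[0,L]}$, with $F = \R$ in the first case and $F = [0,L]$ in the second. Then
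\[
 \sca{K(\tau;\sqrt{\tau})\ph,\ph} = \ex (L - \sqrt{\tau} Z_{\ee_\tau})^+
\]
is a complete Bernstein function bounded by $L$, which proves the first claim. For the second, let $L \nearrow \infty$ and use Lemma~\ref{lem:inv}.
\end{proof}

\section{Basic properties of Rogers processes}
\label{sec:basic}

Corollary~\ref{cor:range} provides a modulus of continuity common to all Rogers processes. It is used here to show that the class is closed and to verify the examples listed in the introduction.

\begin{proposition}
\label{prop:mod}
For a real-valued Rogers process, $\ex |X_t| / \sqrt{t}$ is a Bernstein function, and
\begin{equation}
\label{eq:mod}
 \ex |X_t| \le \max(t^{1/2}, t^{3/2}) \, \ex |X_1| .
\end{equation}
If elementary integrals $X^n$ converge to $X$, then $\ex (X^n_{\ee_\tau})^\pm \to \ex X_{\ee_\tau}^\pm < \infty$.
\end{proposition}

\begin{proof}
For an elementary integral, $\ex |X_t|$ is continuous and grows at most linearly, so the first claim follows from Corollary~\ref{cor:range}. It passes to pointwise limits. Bernstein functions are non-decreasing and concave, which gives~\eqref{eq:mod}. For fixed $t$, the variables $X^n_t$ are uniformly integrable, so $\ex (X^n_t)^\pm \to \ex X_t^\pm$. By~\eqref{eq:mod}, dominated convergence applies to the integral over $t$.
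\end{proof}

\begin{proposition}
\label{prop:closed}
The class of Rogers processes is preserved by linear maps, by linear changes of time and by sums of independent processes. If $X^n$ are Rogers processes, $X^n \to X$ and $X$ is c\`adl\`ag, then $X$ is a Rogers process.
\end{proposition}

\begin{proof}
The first three operations preserve elementary integrals, because a pair of independent reversible chains is a reversible chain. They also preserve convergence in law and uniform integrability.

For the last claim, note that convergence of joint laws and of first absolute moments at rational times is metrisable. A diagonal argument yields elementary integrals which converge to $X$ at rational times. By~\eqref{eq:mod}, applied to the coordinates, and by stationarity of increments, these integrals and $X$ are equicontinuous as maps from $[0,\infty)$ to $L^1(\pr)$. Hence the convergence holds at all times.
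\end{proof}

\begin{proposition}
\label{prop:examples}
The following are Rogers processes:
\begin{enumerate}[label=\rm (\alph*)]
\item every reversible integral;
\item fractional Brownian motion with Hurst index $H \in [\tfrac12,1)$;
\item every integrable L\'evy process in $\R$ with completely monotone jumps;
\item Brownian motion in Brownian scenery, the self-similar process of index $\tfrac34$ introduced by Kesten and Spitzer~\cite{ks79}.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:closed} is used throughout.

(a) Replacing $v$ by $\tilde{v}$ changes $X_t$ by at most $t \, \pi(|v - \tilde{v}|)$ in $L^1(\pr)$. We may thus assume that $v$ takes finitely many values. Let $N$ be an independent Poisson process of rate $1$. Then $Y_{h N(t/h)}$ is a reversible Markov process with bounded generator $-A_h = (P_h - I)/h$. The map $s \mapsto v(Y_s)$ is continuous in $L^1(\pr)$, so the corresponding integrals converge to $X_t$ in $L^1(\pr)$ as $h \searrow 0$.

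Now fix $h$. Choose increasing finite partitions of the state space which generate the Borel $\sigma$-algebra, and on whose cells $v$ is constant. Let $\Pi_n$ be the conditional expectations. Then $-\Pi_n A_h \Pi_n$ generates a reversible chain on the cells of positive measure. By~\eqref{eq:symbol}, which holds for any bounded generator, the joint characteristic function of consecutive increments has the form
\[
 \sca{e^{-t_1 (A_h - i \xi_1 \cdot v)} \cdots e^{-t_j (A_h - i \xi_j \cdot v)} \ind, \ind} .
\]
For the chain on the cells, $A_h$ is replaced by $\Pi_n A_h \Pi_n$. These operators are uniformly bounded and converge strongly to $A_h$, so the characteristic functions converge. The first moments converge because $v$ is bounded.

(b) The integral of a stationary Ornstein--Uhlenbeck process with covariance $e^{-\lambda |t|}$ is a Gaussian reversible integral, with variance $2 \lambda^{-2} (e^{-\lambda t} - 1 + \lambda t)$. After multiplication by $\sqrt{\lambda/2}$, it converges to Brownian motion as $\lambda \nearrow \infty$. For $H > \tfrac12$,
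\[
 t^{2H} = \frac{1}{\Gamma(-2H)} \int_0^\infty (e^{-\lambda t} - 1 + \lambda t) \lambda^{-1-2H} \, d\lambda .
\]
Riemann sums of this integral correspond to finite sums of independent processes of the above kind, and these converge to fractional Brownian motion.

(c) This is the usual embedding of exponential jumps in a fluid model. Let $Y$ jump from $0$ to $1$ at rate $c$ and back at rate $n\lambda$, and put $v(0) = 0$, $v(1) = \pm n$. As $n \nearrow \infty$, the integral converges to the compound Poisson process with L\'evy density $c \lambda e^{-\lambda |z|}$ on the corresponding half-line. Linear drifts are elementary, and Brownian motion is covered by~(b).

In general, on each half-line the L\'evy density is a mixture of the functions $e^{-\lambda|z|}$, $\lambda > 0$, and it integrates $\min(z^2,|z|)$. The compensated sum of the jumps that come from $\lambda \notin [1/n,n]$ therefore tends to zero in $L^1(\pr)$. On $[1/n,n]$ the mixing measures can be approximated weakly by finitely supported ones. The exponents then converge and the variances stay bounded.

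(d) This process is $\int \ell_t(x) \, \omega(dx)$, where $\ell$ is the local time of a Brownian motion $B$ and $\omega$ is an independent white noise. It is the limit in $L^2(\pr)$ of $\int_0^t \omega_\eps(B_s) \, ds$, where $\omega_\eps$ is the convolution of $\omega$ with a smooth approximate identity. These are integrals of the reversible Markov processes $Y_t = \omega_\eps(B_t + \cdot)$ in $C(\R)$.
\end{proof}

\section{The supremum at an exponential time}
\label{sec:sup}

The two parts of Theorem~\ref{th:sup} are proved by separate arguments. By a linear change of time it suffices to take $\tau = 1$, and we write $\ee = \ee_1$. Let $S_k$ be the set of points in $(0,\ee)$ of an independent Poisson process of rate $k$. Conditionally on $\ee$ and $S_k$, a maximum over $S_k$ is a continuous function of finitely many values of the process. Its law is therefore continuous under convergence of finite-dimensional distributions.

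\subsection{Mixtures of exponentials}

\begin{proof}[Proof of Theorem~\ref{th:sup}(a)]
Let $M_k = \max\{X_s : s \in S_k\}$, with $\max \varnothing = -\infty$. In the first four steps $X$ is elementary and $v$ has no zeros.

\emph{Step 1.} On the real space $L^2(\pi)$ put
\[
 [f,g] = \sca{V f, g} , \qquad Q = V^{-1} (1 + A) .
\]
Then $[Qf,g] = \sca{(1+A)f,g}$ is a positive definite inner product, and $Q^{-1}$ is self-adjoint with respect to it. Hence there is a basis $f_j$ such that
\[
 Q f_j = \lambda_j f_j , \qquad \lambda_j \in \R \setminus \{0\} , \qquad [f_j,f_l] = \delta_{jl} \sign \lambda_j .
\]
Let $H_+$ and $H_-$ be spanned by the $f_j$ with positive and with negative $\lambda_j$, respectively. On $H_+$, the formula $\|f\|_+^2 = [f,f]$ defines a Hilbert norm. A solution of $u' = -Qu$ is bounded on $(0,\infty)$ if and only if $u(0) \in H_+$, and it is bounded on $(-\infty,0)$ if and only if $u(0) \in H_-$. Since $A\ind = 0$,
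\begin{equation}
\label{eq:mean}
 \sca{\ind, f} = [\ind, Qf] .
\end{equation}

For a bounded measurable function $f$ on $\R \times E$, let
\[
 Rf(x,y) = \ex_y \int_0^\infty e^{-t} f(x - X_t, Y_t) \, dt .
\]
Conditioning on the first jump of $Y$ shows that $u = Rf$ is Lipschitz in $x$, because $v \ne 0$, and that $Vu' + (1+A)u = f$ almost everywhere.

\emph{Step 2.} The function $u_0(x,y) = \pr_y(X_\ee > x)$ is equal to $R \ind_{\{x<0\}}$. Thus $u_0$ solves $u' = -Qu$ for $x > 0$, and $u_0 - \ind$ solves it for $x < 0$. Both are bounded, so that
\[
 \ind = \phi_+ + \phi_- , \qquad \phi_+ = u_0(0) \in H_+ , \qquad \phi_- \in H_- .
\]
By~\eqref{eq:mean},
\[
 \ex X_\ee^+ = \int_0^\infty [\ind, Q e^{-xQ} \phi_+] \, dx = [\ind, \phi_+] = \|\phi_+\|_+^2 .
\]
Furthermore, $[\phi_+,\phi_+] + [\phi_-,\phi_-] = [\ind,\ind] = \pi(v) = \ex X_\ee$. Therefore, $[\phi_-,\phi_-] = -\ex X_\ee^-$.

\emph{Step 3.} Let $u(x,y) = \pr_y(M_k > x)$ and $\chi = u(0)$. Decomposing at the last point $s \in S_k$ with $X_s > x$ gives
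\[
 u = R\bigl(k \ind_{\{x<0\}} (1 - u)\bigr) .
\]
Hence $\chi \in H_+$, and $u(x) = e^{-xQ} \chi$ for $x > 0$. Put $c = k/(1+k)$. For $x < 0$, the function $g = u - c\ind$ satisfies $V g' = -(1+k+A) g$. As in Step~1, $V^{-1}(1+k+A)$ is diagonalisable, with real non-zero eigenvalues. Since $g$ is bounded, it tends to zero at $-\infty$. Moreover,
\[
 \tfrac{d}{dx} [g,g] = -2 \sca{(1+k+A) g, g} \le 0 , \qquad x < 0 .
\]
It follows that $[g(0),g(0)] \le 0$. Now $g(0) = (\chi - c\phi_+) - c\phi_-$, and the two terms lie in $H_+$ and $H_-$, respectively. Hence $\|\chi - c \phi_+\|_+^2 \le c^2 \, \ex X_\ee^-$, and so
\begin{equation}
\label{eq:chi}
 \|\chi\|_+ \le \sqrt{\ex X_\ee^+} + \sqrt{\ex X_\ee^-} \, .
\end{equation}

\emph{Step 4.} By~\eqref{eq:mean}, for $x > 0$,
\[
 \pr(M_k > x) = [\ind, Q e^{-xQ} \chi] = \sum_{\lambda_j > 0} \lambda_j e^{-\lambda_j x} \, [\phi_+, f_j] \, [\chi, f_j] .
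\]
This has the form~\eqref{eq:mix}. By the Cauchy--Schwarz inequality, the total variation of the measure is at most $\|\phi_+\|_+ \|\chi\|_+$. By Step~2 and~\eqref{eq:chi}, this does not exceed the right-hand side of~\eqref{eq:refl}.

\emph{Step 5.} Let $X$ be a limit of elementary integrals $X^n$. After adding small drifts, we may assume that their velocities have no zeros. For fixed $k$, let $\mu_n$ be the measures of Step~4. By Proposition~\ref{prop:mod}, $\limsup \|\mu_n\|$ is bounded by the right-hand side of~\eqref{eq:refl} for $X$. A subsequence of $\mu_n$ converges weakly$^*$ in the dual of $C_0((0,\infty))$, and the limit obeys the same bound. For $x > 0$, the function $\lambda \mapsto \lambda e^{-\lambda x}$ belongs to $C_0((0,\infty))$. The representation of $\pr(M_k > x)$ therefore holds for $X$ at continuity points, and by right-continuity at all $x > 0$.

The paths are c\`adl\`ag and almost surely continuous at $\ee$, so $\pr(M_k > x) \to \pr(X^\ua_\ee > x)$ as $k \nearrow \infty$. Another weak$^*$ limit gives~\eqref{eq:mix} and the upper bound in~\eqref{eq:refl}. Integrating~\eqref{eq:mix} gives $\ex X^\ua_\ee = \mu((0,\infty)) \le \|\mu\|$.

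For Brownian motion with drift, $X^\ua_\ee$ and $X^\ua_\ee - X_\ee$ are independent and exponential, say with means $r$ and $s$. Then $\|\mu\| = r$, $\ex X_\ee^+ = r^2/(r+s)$ and $\ex X_\ee^- = s^2/(r+s)$. All three terms in~\eqref{eq:refl} are thus equal to $r$.
\end{proof}

\begin{remark}
\label{rem:sign}
The measure $\mu$ need not be positive. Let $\pi$ be uniform on $\{1,2,3\}$ and $v = (1,2,-3)$. Let the only jumps be $1 \leftrightarrow 2$ at rate $5$ and $2 \leftrightarrow 3$ at rate $13$. The matrix $V^{-1}(\tau + A)$ is diagonalisable, tridiagonal and irreducible, so its eigenvalues are simple. As in Step~4, the mass of $\mu$ at an eigenvalue $\lambda > 0$ with eigenvector $f$ is a positive multiple of $[\ind,f] \, [\chi,f]$. Here $\chi(y) = \pr_y(X^\ua_{\ee_\tau} > 0)$, so $\chi = (1,1,\chi_3)$ with $\chi_3 < 1$.

For $\tau = 3$, the vector $f = (5,-4,-1)$ is an eigenvector with $\lambda = 12$, and $[\ind,f] = 0$, while $[\chi,f] = \chi_3 - 1 \ne 0$. Continue $f$ and $\lambda$ smoothly in $\tau$, and suppose that $[\ind,f'] = 0$ at $\tau = 3$. The identity $\tau \sca{\ind,f} = \lambda [\ind,f]$ then gives $\sca{\ind,f'} = 0$, so that $f'$ is a multiple of $f$. Differentiating $(\tau + A - \lambda V) f = 0$ yields $\lambda' V f = f$, which is false. Hence $[\ind,f]$ changes sign at $\tau = 3$, and $\mu$ has a negative atom for some $\tau$.
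\end{remark}

\subsection{The maximal inequality}

The following argument applies the first passage decomposition from Ottaviani's inequality in both directions of time. The use of both directions comes from the forward--backward martingale method of Lyons and Zheng~\cite{lz88}, on which~\cite{lpp12} is also based.

\begin{proof}[Proof of Theorem~\ref{th:sup}(b)]
Let $X$ be elementary and fix $x > 0$. Denote by $\nu_y$ the law of $X_\ee$ under $\pr_y$. Call a pair $(z,y)$ \emph{good} if $\nu_y(\{w : |z + w| \le x\}) > \tfrac12$. Consider the events
\begin{align*}
 \Omega_0 & = \{|X_\ee| > x\} , \\
 \Omega_1 & = \{(X_s, Y_s) \text{ is not good for some } s \in S_k\} , \\
 \Omega_2 & = \{(X_\ee - X_s, Y_s) \text{ is not good for some } s \in S_k\} .
\end{align*}
Let $s$ be the first point of $S_k$ at which $(X_s,Y_s)$ is not good. By the Markov property and the lack of memory of $\ee$, the conditional law of $X_\ee - X_s$ is $\nu_{Y_s}$. Thus $\pr(\Omega_0 \cap \Omega_1) \ge \tfrac12 \pr(\Omega_1)$, and so $\pr(\Omega_1 \setminus \Omega_0) \le \pr(\Omega_0)$.

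Reversing time in $[0,\ee]$ preserves the joint law of $\ee$, the chain and $S_k$. It leaves $X_\ee$ unchanged and exchanges $\Omega_1$ with $\Omega_2$. Therefore,
\[
 \pr(\Omega_0 \cup \Omega_1 \cup \Omega_2) \le 3 \, \pr(\Omega_0) .
\]

Suppose that none of the three events occurs, and let $s \in S_k$. Two sets of $\nu_{Y_s}$-measure greater than $\tfrac12$ intersect, so there is $w$ with $|X_s + w| \le x$ and $|X_\ee - X_s + w| \le x$. Since
\[
 2 X_s = (X_s + w) - (X_\ee - X_s + w) + X_\ee ,
\]
we have $|X_s| \le \tfrac32 x$. This proves~\eqref{eq:levy} with the supremum taken over $S_k$.

For a general Rogers process, the portmanteau theorem gives the same inequality with $\pr(|X_\ee| \ge x)$ on the right-hand side. Apply it with $x' > x$, let $x' \searrow x$, and then let $k \nearrow \infty$.
\end{proof}

\begin{remark}
Moments play no role in the limit passages in the proofs of Theorems~\ref{th:cbf} and~\ref{th:sup}(b). These results, and Corollary~\ref{cor:wh}, therefore hold for every c\`adl\`ag limit of Rogers processes in the sense of finite-dimensional distributions. This covers all L\'evy processes with completely monotone jumps, integrable or not.
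\end{remark}

\section{Applications to fluctuation theory}
\label{sec:ft}

In this last section the two preceding theorems are combined to prove Theorem~\ref{th:kac}. The local asymptotics of the return time and the regularity of self-similar suprema are discussed afterwards.

\subsection{Kac's formula and persistence}

\begin{proof}[Proof of Theorem~\ref{th:kac}]
By Theorem~\ref{th:sup}(a), $\ex m(\ee_\tau)$ is finite for every $\tau$. By time reversal, $X_t - X^\da_t$ has the same law as $X^\ua_t$. As $X$ is centred, it follows that $2 m(t) = \ex (X^\ua_t - X^\da_t)$. By Corollary~\ref{cor:range}, $m(t)/\sqrt{t}$ is equal to a Bernstein function almost everywhere, and hence everywhere, because $m$ is monotone. The corresponding claim for $\ex |X_t|$ is contained in Proposition~\ref{prop:mod}.

The function $m$ is concave. Indeed, for $t, r, h > 0$, stationarity of increments gives
\begin{align*}
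 m(t+r+h) - m(t+r) & = \ex \Bigl( \sup_{[t+r,t+r+h]} X - \sup_{[0,t+r]} X \Bigr)^+ \\
 & \le \ex \Bigl( \sup_{[t+r,t+r+h]} X - \sup_{[r,t+r]} X \Bigr)^+ = m(t+h) - m(t) .
\end{align*}
Together with Lemma~\ref{lem:der}, concavity shows that
\begin{equation}
\label{eq:pm}
 \frac{m(t)}{2t} \le p(t) \le \frac{m(t)}{t} \, .
\end{equation}
Part~(b) now follows from Lemma~\ref{lem:der}.

For part~(a), fix $t$ and put $\tau = 3/(2t)$. Since $m$ is concave and non-decreasing,
\[
 \ex m(\ee_\tau) \ge m(t) \, \ex \min(1, \ee_\tau/t) = \tfrac23 (1 - e^{-3/2}) \, m(t) .
\]
Write $\ex |X_s| = \sqrt{s} \, b(s)$, where $b$ is concave. The probability density proportional to $\sqrt{s} \, e^{-\tau s}$ has mean $t$. By Jensen's inequality,
\[
 \ex |X_{\ee_\tau}| = \int_0^\infty \tau e^{-\tau s} \sqrt{s} \, b(s) \, ds \le \frac{\sqrt{\pi}}{2 \sqrt{\tau}} \, b(t) = \sqrt{\frac{\pi}{6}} \, \ex |X_t| .
\]
By~\eqref{eq:refl}, $\ex m(\ee_\tau) \le \ex |X_{\ee_\tau}|$. Since $\sqrt{\pi/6} < 0.73 < 1 - e^{-3/2}$, we conclude that $m(t) \le \tfrac32 \ex |X_t| = 3 \, \ex X_t^+$. Clearly $m(t) \ge \ex X_t^+$, and the bounds for $p$ follow from~\eqref{eq:pm}.

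For part~(c), note that $X$ and $X^\ua$ are absolutely continuous. The derivative of $X^\ua$ vanishes on the open set $\{s : X_s < X^\ua_s\}$. Almost everywhere on its complement, it is equal to $v(Y_s)$, and it is non-negative. Hence, by time reversal,
\[
 m(t) = \int_0^t \ex \bigl( v(Y_s)^+ ; \, X_s = X^\ua_s \bigr) \, ds = \int_0^t \ex \bigl( v(Y_0)^+ ; \, T \ge s \bigr) \, ds .
\]
The last integrand is monotone and almost everywhere equal to the continuous function $p$. It is therefore equal to $p$ on $(0,\infty)$, and by continuity $T \ge s$ may be replaced by $T > s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:occ}]
Take $v = \ind_B - \varrho$, so that $X_t = O_t - \varrho t$. As $s \searrow 0$, $X_s/s \to v(Y_0)$ in $L^1(\pr)$. Thus $T = 0$ almost surely on $\{Y_0 \notin B\}$, and $p(t) = (1-\varrho) \pr(T \ge t)$. It remains to use~\eqref{eq:kac} and the identity $\ex X_t^+ = \tfrac12 \ex |X_t|$.
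\end{proof}

\subsection{Local asymptotics of the return time}

Theorem~\ref{th:kac} turns an invariance principle into a local limit theorem for $T$.

\begin{proposition}
\label{prop:local}
Let $X$ be a reversible integral, with $v \in L^2(\pi)$ real-valued, centred and non-zero. Suppose that $\beta(t) = (\ex X_t^2)^{1/2}$ is regularly varying at infinity with index $H \in (0,1)$, and that $(X_{ts}/\beta(t))_{s \in [0,1]}$ converges in law in $C([0,1])$ to a non-zero process $Z$. Then for every $n \ge 0$, as $t \nearrow \infty$,
\[
 p^{(n)}(t) \sim H (H-1) \cdots (H-n) \, \ex Z^\ua_1 \, \frac{\beta(t)}{t^{n+1}} \, .
\]
\end{proposition}

\begin{proof}
One has $\beta(t)^2 = 2 \int_0^t (t-s) \sca{P_s v, v} \, ds$, where $\sca{P_s v,v}$ is non-negative and non-increasing. Hence $\beta(s) \le \max(1, s/t) \beta(t)$, and so $\ex X_{\ee_{1/t}}^2 \le 3 \beta(t)^2$. By~\eqref{eq:levy},
\[
 \ex \sup_{s \le t} X_s^2 \le e \, \ex \sup_{s \le \ee_{1/t}} X_s^2 \le \tfrac{27}{4} e \, \ex X_{\ee_{1/t}}^2 \le \tfrac{81}{4} e \, \beta(t)^2 .
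\]
By uniform integrability, $Z$ is centred and $m(t)/\beta(t) \to \ex Z^\ua_1$. This limit is positive, because $Z$ is centred and non-zero. The result follows from~\eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kv}]
If $\sigma < \infty$, then, by the theorem of Kipnis and Varadhan~\cite{kv86}, $(X_{ts}/(\sigma \sqrt{t}))_{s \in [0,1]}$ converges in law to standard Brownian motion. Proposition~\ref{prop:local} applies, with $H = \tfrac12$ and $\ex Z^\ua_1 = \sqrt{2/\pi}$. The non-decreasing function $m(t)/\sqrt{t}$ is bounded by its limit $\sigma \sqrt{2/\pi}$.

Suppose that $\sigma = \infty$. By the spectral theorem, this means that $|\sca{v,f}| / \|A^{1/2} f\|$ is unbounded over non-constant $f$ in the domain of $A^{1/2}$. Fix $\theta > 0$ and let
\[
 u_\tau(y) = \ex_y \exp(i \theta \sqrt{\tau} X_{\ee_\tau}) .
\]
The identity $e^{i \xi X_t} = 1 + i \xi \int_0^t v(Y_s) e^{i \xi (X_t - X_s)} ds$ and the Markov property give $u_\tau = \ind + i \theta \sqrt{\tau} (\tau + A)^{-1} (v u_\tau)$, that is,
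\[
 A u_\tau = \tau (\ind - u_\tau) + i \theta \sqrt{\tau} \, v u_\tau .
\]
Taking the real part of the inner product with $u_\tau$, and using $|u_\tau| \le 1$, we obtain $\|A^{1/2} u_\tau\|^2 \le \tau$. Taking the inner product with $f$, we then obtain
\[
 \theta \, |\sca{v u_\tau, f}| \le \|A^{1/2} f\| + 2 \sqrt{\tau} \, \|f\| .
\]
Every weak$^*$ limit point of $u_\tau$ in $L^\infty(\pi)$, as $\tau \searrow 0$, lies in the kernel of $A^{1/2}$. By ergodicity it is a constant $c$, and $\theta |c| \, |\sca{v,f}| \le \|A^{1/2} f\|$ forces $c = 0$. Thus $\ex \exp(i \theta \sqrt{\tau} X_{\ee_\tau}) \to 0$. Since $|1 - e^{iz}| \le |z|$ for real $z$, it follows that
\[
 \liminf_{\tau \searrow 0} \sqrt{\tau} \, \ex |X_{\ee_\tau}| \ge 1/\theta .
\]
As $\theta$ is arbitrary, the non-decreasing function $\ex |X_t| / \sqrt{t}$ is unbounded. By~\eqref{eq:kac}, $\sqrt{t} \, p(t) \to \infty$.
\end{proof}

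\begin{example}
Let $Y$ be the symmetric simple exclusion process on the integers, in equilibrium with density $\varrho \in (0,1)$, and let $O_t$ be the occupation time of the origin. The variance of $O_t$ is asymptotic to a constant multiple of $t^{3/2}$, and the rescaled process $O_t - \varrho t$ satisfies an invariance principle, with fractional Brownian motion of index $\tfrac34$ as the limit~\cite{s00}. By Proposition~\ref{prop:local}, for some $c > 0$,
\[
 \pr\bigl(O_s \ge \varrho s \text{ for all } s \le t\bigr) \sim c \, t^{-1/4} .
\]
Moreover, the first time at which $O_t/t$ falls below $\varrho$ has a real-analytic density on $(0,\infty)$, which is asymptotic to $\tfrac{c}{4} t^{-5/4}$. Here $Y$ has no spectral gap.
\end{example}

\subsection{Self-similar Rogers processes}

For a self-similar process, the exponential time can be removed from~\eqref{eq:mix} by means of the Mellin transform.

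\begin{proof}[Proof of Corollary~\ref{cor:fbm}]
The variable $X^\ua_{\ee_1}$ has the same law as $\ee_1^H X^\ua_1$. Let $z = 1 + iy$ with $y \in \R$. By~\eqref{eq:mix} and Fubini's theorem,
\[
 \Gamma(1 + Hz) \, \ex (X^\ua_1)^z = \int_0^\infty z x^{z-1} \, \pr(X^\ua_{\ee_1} > x) \, dx = \Gamma(1+z) \int_{(0,\infty)} \lambda^{-iy} \mu(d\lambda) .
\]
The last integral is bounded by $\|\mu\|$. By Stirling's formula,
\[
 |\ex (X^\ua_1)^{1+iy}| \le C (1 + |y|)^{1-H} \exp\bigl(-(1-H) \tfrac{\pi}{2} |y|\bigr) .
\]
The left-hand side is the modulus of the Fourier transform of the image of the finite measure $x \, \pr(X^\ua_1 \in dx)$ under $x \mapsto \log x$. By Fourier inversion, this image has a density which is holomorphic in the horizontal strip of half-width $(1-H)\tfrac{\pi}{2}$. Returning to the variable $x$ proves the first assertion. The two examples are Rogers processes by Proposition~\ref{prop:examples}.
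\end{proof}

\end{document}
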